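\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\LW}{\mathcal L_W}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title[Randers metrics of constant flag curvature]
      {A short proof of the classification of Randers metrics
       of constant flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We give a short proof of the Bao--Robles--Shen classification of strongly
 convex Randers metrics of constant flag curvature, in all dimensions
 $n \geqslant 2$. Differentiating the squared length of a Jacobi field twice
 expresses the flag curvature as a trigonometric polynomial in the heading of
 Zermelo's ship. Its fourth harmonic forces the wind to be conformal, and its
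 first harmonic then forces the wind to be homothetic.
\end{abstract}

\maketitle

%-----------------------------------------------------------------------------

\section{Introduction}

\subsection{Purpose}

This note has two aims.

The first is to reprove the navigation description of constant flag curvature,
due to Bao, Robles and Shen \cite{BRS04}. The unit spheres of a strongly convex
Randers metric $F$ are those of a Riemannian metric $h$, translated by a wind
$W$. The description says that $F$ has constant flag curvature $K$ exactly
when, for some constant $\sigma$,
\[
 \LW h = -\sigma h
 \qquad\text{and}\qquad
 h \text{ has constant curvature } K + \tfrac1{16}\sigma^2 .
\]
This is Theorem \ref{nav} in \S\ref{summary}. The hard part is to extract the
equation for $W$ from the curvature hypothesis. We do so by turning the ship's
heading through an angle $\theta$, in the plane of two eigenvectors of
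$\frac12 \LW h$ with eigenvalues $\mu_1,\mu_2$. It turns out that
\[
 \text{flag curvature}
 = \tfrac3{32}(\mu_1-\mu_2)^2\cos4\theta + \text{lower harmonics}.
\]
Constant flag curvature therefore makes all the eigenvalues equal. Reversing
the heading then shows that their common value is constant.

The second aim is to deduce the full classification, Theorem 7 in the November
2003 version of \cite{BRS04}, with its explicit list of winds and its global
clause. This is Theorem \ref{main} in \S\ref{mainsec}.

No theorem about Randers metrics is assumed. We quote only the Finslerian
geodesic and Jacobi equations (\S\ref{facts}) and two textbook facts of
Riemannian geometry (\S\ref{models}).

\subsection{Earlier work}

The proof in \cite{BRS04} starts from a separate theorem \cite{BR03,MS02},
which characterizes constant flag curvature by tensor equations for the two
summands of $F=\alpha+\beta$. A second long computation, given there in
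outline, converts those equations to the variables $(h,W)$. We need neither
step. The present argument relates to the rest of the literature as follows.

\begin{itemize}
 \item When the wind is \emph{assumed} to be homothetic or conformal, the flag
  curvature is known \cite{MH07,CS09,HM15}. There are conceptual proofs for
  Killing winds by Foulon--Matveev \cite{FM17}, and for homothetic winds by
  Javaloyes--Vit\'orio \cite{JV14} and Xu--Matveev--Yan--Zhang \cite{XMYZ19}.
  These give the ``if'' half of the description. From \cite{FM17} we borrow the
  idea of finding the flag curvature by minimizing the second derivative of the
  squared length of a Jacobi field. We apply it with no assumption on the
  derivatives of the wind, and so obtain both halves together.
 \item Inagaki--Javaloyes--Mar\c cal \cite[Theorem 10.4]{IJM26} recently gave a
  formula for the flag curvature under an arbitrary wind. It rests on a theory
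  of null flag curvature under anisotropic conformal changes, and on the
  curvature of stationary spacetimes. The applications they announce for it
  treat conformal, affine and projective winds. Priority for such a formula is
  theirs. Proposition \ref{formula} computes the same quantity directly on $M$;
  we have not matched the two expressions term by term. See also Serres
  \cite{Se07} for the curvature of Zermelo's problem on surfaces, and Feng
  \cite{Fe26} for a Lorentzian treatment of scalar flag curvature when
  $n\geqslant3$.
 \item Our fourth harmonic plays the role of the polynomial divisibility
  argument that Bao--Robles \cite{BR03,BR04} carry out in the variables
  $(\alpha,\beta)$.
\end{itemize}

The contribution of this note is the route taken in \S\ref{curv} and
\S\ref{descr}. The material of \S\ref{zermelo} and \S\ref{winds} is known, and
is proved here to keep the account complete.

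\subsection{Summary of contents}

Section \ref{zermelo} sets up the navigation data and the geodesic equation.
The one curvature computation of the proof occupies \S\ref{curv}, and the
navigation description is read off from it in \S\ref{descr}. Section
\ref{winds} lists the admissible winds, and \S\ref{class} assembles the
classification.

Throughout, $M$ is a connected smooth manifold of dimension $n\geqslant2$. A
disconnected manifold is treated one component at a time.

%-----------------------------------------------------------------------------

\section{Zermelo navigation}\label{zermelo}

\subsection{Geodesics and flag curvature}\label{facts}

Let $F$ be a strongly convex Finsler metric. Its fundamental tensor $g_y$ is the
Hessian of $\frac12F^2$ on $T_xM$ at $y\neq0$. We use the following standard
facts \cite[Chapter 5]{BCS00}.

\begin{itemize}
 \item Each $F$-unit vector is the initial velocity of a unit speed geodesic,
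  which depends smoothly on that vector and satisfies
  $\frac{d}{dt}F_{y^i}=F_{x^i}$.
 \item Along such a geodesic, with velocity $y$, the Chern connection gives a
  covariant derivative $D$ that is compatible with $g_y$ and has $Dy=0$. The
  variation field of a family of geodesics satisfies $D^2J+\mathbf R_yJ=0$.
  Here $\mathbf R_y$ is the curvature operator that defines the flag curvature:
  for $V\neq0$ with $g_y(y,V)=0$,
  \[
   K(y,V)=g_y(\mathbf R_yV,V)/g_y(V,V).
  \]
\end{itemize}

Hence a nonvanishing Jacobi field $J$ that is $g_y$-orthogonal to $y$ satisfies
\begin{equation}\label{jacobi}
 \frac{d^2}{dt^2}\,\tfrac12\,g_y(J,J)=g_y(DJ,DJ)-K(y,J)\,g_y(J,J).
\end{equation}

\subsection{Navigation data}

A strongly convex Randers metric is $F=\alpha+\beta$, where
$\alpha=\sqrt{a(y,y)}$ for a Riemannian metric $a$, and $\beta=b(y)$ for a
$1$-form $b$ with $\|b\|_a<1$. Let $b^\sharp$ be the $a$-dual of $b$, and put
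\[
 \lambda:=1-\|b\|_a^2,\qquad
 h:=\lambda\,(a-b\otimes b),\qquad
 W:=-b^\sharp/\lambda .
\]
The form $h$ is positive definite. We write $\ip{\cdot}{\cdot}$ and $|\cdot|$
for its inner product and norm. Then $\ip{W}{\cdot}=-\lambda b$ and
$|W|^2=\|b\|_a^2$. With $W_i:=h_{ij}W^j$, this says
\begin{equation}\label{rep}
 a_{ij}=\frac{h_{ij}}{\lambda}+\frac{W_iW_j}{\lambda^2},\qquad
 b_i=-\frac{W_i}{\lambda},\qquad
 \lambda=1-|W|^2>0 .
\end{equation}
For any pair $(h,W)$ satisfying \eqref{rep}, we have
\[
 |y-W|^2-1=\lambda\{\alpha^2-(1-\beta)^2\}
          =\lambda\,(F-1)(1+\alpha-\beta),
\]
and the last factor is positive. So $\{F=1\}$ is the ellipsoid $\{|y-W|=1\}$,
which in turn determines $W$ and $h$. We have shown:

\begin{proposition}\label{data}
 A strongly convex Randers metric has exactly one representation \eqref{rep}.
 Its unit vectors are the vectors $y=u+W$ with $|u|=1$.
\end{proposition}

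We call $(h,W)$ the \emph{navigation data} of $F$, and $u$ the \emph{heading}
of $y$.

\subsection{The strain of the wind}

Let $\nabla$ be the Levi-Civita connection of $h$, and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ its curvature. For orthonormal
$u,e$, the sectional curvature is $\sec(u,e)=\ip{R(e,u)u}{e}$. Set
\[
 AX:=\nabla_XW,\qquad S:=\tfrac12(A+A^*).
\]
We also write $S(X,Y):=\ip{SX}{Y}=\frac12(\LW h)(X,Y)$, and $\LW S$ always
means the Lie derivative of this bilinear form. Two identities will be needed:
\begin{align}
 (\LW S)(X,X)&=(\nabla_WS)(X,X)+2S(AX,X),\label{lie}\\
 2(\nabla_XS)(X,Y)-(\nabla_YS)(X,X)
   &=\ip{(\nabla_XA)X+R(W,X)X}{Y}.\label{ricci}
\end{align}
The first is the usual formula for a Lie derivative. The left side of the
second equals
\[
 \ip{(\nabla_XA)X}{Y}+\ip{(\nabla_XA)Y-(\nabla_YA)X}{X},
\]
and the last term is $\ip{R(X,Y)W}{X}=\ip{R(W,X)X}{Y}$.

\subsection{The steering equation}

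A prime denotes $d/dt$ on functions, and the $\nabla$-derivative on vector
fields along a curve. For an $F$-unit vector $y=u+W$, abbreviate
\[
 \rho:=\frac1{1+\ip uW}>0,\qquad p:=\rho u,\qquad q:=S(u,u).
\]

\begin{lemma}\label{steer}
 We have $g_y(y,\cdot)=\ip p\cdot$. Thus the $g_y$-orthogonal complement of $y$
 is the $h$-orthogonal complement $u^\perp$ of $u$, and on this hyperplane
 $g_y=\rho h$. Along a unit speed geodesic of $F$,
 \begin{equation}\label{geo}
  p'=-A^*p,\qquad \rho'=-q\rho,\qquad u'=qu-A^*u .
 \end{equation}
\end{lemma}

\begin{proof}
 The covector $g_y(y,\cdot)$ is the differential of $\frac12F^2|_{T_xM}$ at
 $y$. It vanishes on the tangent space $u^\perp$ of $\{F=1\}$ and equals $1$ on
 $y$, so it is $\ip{\rho u}{\cdot}$. Differentiate this equality while $u$, and
 hence $y$, moves with velocity $V\in u^\perp$. The result is
 $g_y(V,\cdot)=\ip{\rho V+(\partial_V\rho)u}{\cdot}$, so $g_y=\rho h$ on
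 $u^\perp$.

 Next take $h$-normal coordinates centered at a point of the geodesic. Extend
 the heading at that point to an $h$-unit field $U$ whose first derivatives
 vanish there. Differentiating $F(x,U+W)=1$ at the center gives
 $F_{x^i}=-F_{y^j}\,\partial_iW^j$. Since $F_{y^i}=p_i$, the geodesic equation
 becomes $p'=-A^*p$. Its $u$-component is $\rho'=-q\rho$, and the equation for
 $u=p/\rho$ follows.
\end{proof}

%-----------------------------------------------------------------------------

\section{Flag curvature under an arbitrary wind}\label{curv}

By Lemma \ref{steer}, every flag is represented by a flagpole $y=u+W$ and an
edge $e$ such that $u,e$ are $h$-orthonormal. Fix such a pair.

\subsection{A family of geodesics}

Let $z\in u^\perp$ be arbitrary. Choose a curve, with parameter $s$, whose
velocity at $s=0$ is $e$. Along it choose an $h$-unit field with value $u$ and
covariant derivative $z$ at $s=0$. Let $t\mapsto\gamma(t,s)$ be the unit speed
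$F$-geodesics that leave the curve with these headings. Now
$y=\partial_t\gamma$, $u$, $\rho$, $p$, $q$ are defined along the whole family,
and we set
\[
 J:=\partial_s\gamma,\qquad
 z:=\nabla_su\in u^\perp,\qquad
 P:=\nabla_sp=\rho z+(\partial_s\rho)u .
\]
Applying $\nabla_s$ to $y=u+W$ and to $p'=-A^*p$ gives
\begin{equation}\label{lin}
 J'=z+AJ,\qquad P'=R(y,J)p-(\nabla_JA)^*p-A^*P .
\end{equation}

From here on, $s=0$. We have $\ip pJ'=\ip pz=0$ and $J(0)=e$, so $J$ stays in
$u^\perp$. By Lemma \ref{steer}, $J$ is $g_y$-orthogonal to $y$, and
\[
 f:=\tfrac12\,g_y(J,J)=\tfrac12\,\rho\,|J|^2 .
\]
Differentiating $g_y(y,J)=0$ shows that $DJ\in u^\perp$ too. The geodesic
$\gamma(\cdot,0)$ does not depend on the choice of $z$, and two covariant
derivatives along it differ by a field of endomorphisms. Hence, by \eqref{lin},
$DJ=z+z_0$ at $t=0$, where $z_0\in u^\perp$ is independent of $z$. Equation
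\eqref{jacobi} now reads $f''/\rho=|z+z_0|^2-K(y,e)$ at $t=0$. Therefore
\begin{equation}\label{min}
 K(u+W,e)=-\min_{z\in u^\perp}\,(f''/\rho)\big|_{t=0}.
\end{equation}

\subsection{Differentiating twice}

By \eqref{geo}, \eqref{lin} and $\ip PJ=\rho\ip zJ$,
\begin{equation}\label{first}
 f'=\ip PJ+\rho\,\{S(J,J)-\tfrac12\,q\,|J|^2\}.
\end{equation}
We differentiate each piece at $t=0$, where $J=e$.

\begin{itemize}
 \item In $\ip PJ'$, the two terms $\pm\ip P{AJ}$ cancel. Using $y=u+W$ and then
  \eqref{ricci}, we get
  \begin{align*}
   \ip PJ'/\rho
    &=|z|^2-\ip{R(y,e)e+(\nabla_eA)e}{u}\\
    &=|z|^2-\sec(u,e)-2(\nabla_eS)(e,u)+(\nabla_uS)(e,e).
  \end{align*}
 \item Put $\dot S:=\nabla_uS+\LW S$. By \eqref{lie}, every field $X$ along the
  geodesic obeys $S(X,X)'=\dot S(X,X)+2S(X'-AX,X)$. Since $J'-AJ=z$ and
  $u'-Au=qu-2Su$, this yields
  \[
   S(J,J)'=\dot S(e,e)+2S(z,e),\qquad
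   q'=\dot S(u,u)+2q^2-4|Su|^2 .
  \]
 \item Finally, $\rho'=-q\rho$ and $\frac12(|J|^2)'=\ip ze+S(e,e)$.
\end{itemize}

Substituting into the derivative of \eqref{first}, we find
\begin{align*}
 f''/\rho={}&|z|^2+2\ip{z}{Se-\tfrac12qe}\\
  &-\sec(u,e)-2(\nabla_eS)(e,u)+(\nabla_uS)(e,e)\\
  &+\dot S(e,e)-\tfrac12\dot S(u,u)-2q\,S(e,e)-\tfrac12q^2+2|Su|^2 .
\end{align*}
Only the first line contains $z$. Its minimum is $-|v|^2$, where $v$ is the
projection of $Se-\frac12qe$ to $u^\perp$, and
\[
 |v|^2=|Se|^2-q\,S(e,e)+\tfrac14q^2-S(u,e)^2 .
\]

\subsection{The formula}

Insert this minimum into \eqref{min} and group the terms.

\begin{proposition}\label{formula}
 For any navigation data $(h,W)$ and any $h$-orthonormal pair $u,e$,
 \begin{equation}\label{K}
  K(u+W,e)=\Phi_0+\Phi_2+\Phi_3+\tfrac34\,S(u,u)^2,
 \end{equation}
 where
 \begin{align*}
  \Phi_0&=\sec(u,e)+S(u,u)S(e,e)-S(u,e)^2,\\
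  \Phi_2&=\tfrac12(\LW S)(u,u)-(\LW S)(e,e)+|Se|^2-2|Su|^2,\\
  \Phi_3&=\tfrac12(\nabla_uS)(u,u)-2(\nabla_uS)(e,e)+2(\nabla_eS)(e,u).
 \end{align*}
\end{proposition}

The term $\Phi_0$ depends only on the plane spanned by $u$ and $e$: it is the
sectional curvature of that plane plus the determinant of the form $S$ on it.
The terms $\Phi_2$ and $\Phi_3$ are polynomials in $(u,e)$ of degrees $2$ and
$3$.

%-----------------------------------------------------------------------------

\section{Navigation description of constant flag curvature}\label{descr}

\subsection{Turning the heading}\label{turn}

Suppose $F$ has constant flag curvature. At any point, let $e_1,e_2$ be
orthonormal eigenvectors of $S$, with eigenvalues $\mu_1,\mu_2$. Apply
\eqref{K} to
\[
 u=\cos\theta\,e_1+\sin\theta\,e_2,\qquad
 e=-\sin\theta\,e_1+\cos\theta\,e_2 .
\]
Then $\Phi_0+\Phi_2+\Phi_3$ is a trigonometric polynomial of degree at most $3$
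in $\theta$, whereas
\[
 S(u,u)=\tfrac12(\mu_1+\mu_2)+\tfrac12(\mu_1-\mu_2)\cos2\theta .
\]
So the coefficient of $\cos4\theta$ on the right of \eqref{K} is
$\frac3{32}(\mu_1-\mu_2)^2$. The left side does not depend on $\theta$, hence
$\mu_1=\mu_2$. All eigenvalues of $S$ thus agree. In other words,
$\LW h=-\sigma h$ for the smooth function $\sigma:=-\frac2n\tr S$.

\subsection{Reversing the heading}\label{reverse}

Let $W$ be any wind with $\LW h=-\sigma h$ for a function $\sigma$. Then
$S=-\frac12\sigma h$ and $\LW S=\frac12\{\sigma^2-d\sigma(W)\}h$, so that
\[
 \Phi_0=\sec(u,e)+\tfrac14\sigma^2,\qquad
 \Phi_2=\tfrac14d\sigma(W)-\tfrac12\sigma^2,\qquad
 \Phi_3=\tfrac34d\sigma(u).
\]
The last term of \eqref{K} is $\frac3{16}\sigma^2$. Adding up,
\begin{equation}\label{conf}
 K(u+W,e)=\sec(u,e)-\tfrac1{16}\sigma^2
          +\tfrac14d\sigma(W)+\tfrac34d\sigma(u).
\end{equation}
If the flag curvature is constant, replacing $u$ by $-u$ gives $d\sigma(u)=0$
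for every $u$. Hence $\sigma$ is constant.

\subsection{Summary}\label{summary}

\begin{theorem}[Bao--Robles--Shen]\label{nav}
 Let $F$ be a strongly convex Randers metric with navigation data $(h,W)$. Then
 $F$ has constant flag curvature $K$ if and only if there is a constant
 $\sigma$ such that
 \begin{itemize}
  \item $\LW h=-\sigma h$, and
  \item $h$ has constant sectional curvature $\kappa=K+\frac1{16}\sigma^2$.
 \end{itemize}
 In that case $\sigma\kappa=0$.
\end{theorem}

\begin{proof}
 The first condition is necessary by \S\ref{turn} and \S\ref{reverse}. Whenever
 it holds, \eqref{conf} reduces to $K(u+W,e)=\sec(u,e)-\frac1{16}\sigma^2$.
 This proves both implications.

 For the last assertion we use an argument that \cite{BRS04} attributes to
 Bryant. The local flow of $W$ satisfies $\varphi_t^*h=\exp(-\sigma t)\,h$. The
 left side has curvature $\kappa$ and the right side has curvature
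 $\exp(\sigma t)\,\kappa$. So $\sigma\kappa=0$.
\end{proof}

%-----------------------------------------------------------------------------

\section{Homothetic winds on the standard models}\label{winds}

\subsection{The models}\label{models}

The model of curvature $\kappa=0$ is $\mathbb R^n$ with its dot product. For
$\kappa\neq0$, let $\psi:=\kappa/|\kappa|$. The model is the quadric
\[
 X_0^2+\psi\,X\cdot X=1 \quad\text{in } \mathbb R\times\mathbb R^n,
 \qquad
 h=\frac1{|\kappa|}\,(\psi\,dX_0^2+dX\cdot dX),
\]
where we keep only the sheet $X_0>0$ if $\psi=-1$. The projective coordinates
$x:=X/X_0$ cover either open hemisphere when $\psi=1$. They give the Klein model
on the unit ball when $\psi=-1$. In these coordinates,
\begin{equation}\label{metric}
 |y|^2=\frac{r\,(y\cdot y)-\psi\,(x\cdot y)^2}{|\kappa|\,r^2},
 \qquad r:=1+\psi\,x\cdot x .
\end{equation}
We quote two facts \cite[Chapters 8 and 9]{ON83}.

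\begin{itemize}
 \item A connected Riemannian manifold of constant curvature $\kappa$ is locally
  isometric to the model. It is globally isometric to the model if it is
  complete and simply connected.
 \item The Killing fields of a connected Riemannian $n$-manifold form a vector
  space of dimension at most $n(n+1)/2$.
\end{itemize}

\subsection{The list}

Below, $Q$ is a constant skew-symmetric $n\times n$ matrix and $C$ is a constant
vector in $\mathbb R^n$.

\begin{proposition}\label{list}
 Let $\sigma$ be a constant with $\sigma\kappa=0$. On a connected open subset of
 the model of curvature $\kappa$, the solutions of $\LW h=-\sigma h$ are
 exactly the following.
 \begin{itemize}
  \item[(a)] For $\kappa=0$: $W=-\frac12\sigma x+Qx+C$, and
   \[
    |W|^2=(Qx+C)\cdot(Qx+C)+\sigma x\cdot(\tfrac14\sigma x-C).
   \]
  \item[(b)] For $\kappa\neq0$: the restrictions of the linear vector fields
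   $(-\psi\,C\cdot X,\;QX+X_0C)$. In projective coordinates,
   $W=Qx+C+\psi(x\cdot C)x$, and
   \[
    |W|^2=\frac{(Qx+C)\cdot(Qx+C)+\psi(x\cdot C)^2}
               {|\kappa|\,(1+\psi\,x\cdot x)} .
   \]
 \end{itemize}
\end{proposition}

\begin{proof}
 The fields $Qx+C$ generate Euclidean motions. The linear fields in (b)
 annihilate $X_0^2+\psi X\cdot X$, so they generate isometries of the quadric.
 Differentiating $x=X/X_0$ along them gives the stated coordinate form. In both
 cases we have $n(n+1)/2$ independent Killing fields, so there are no others.
 For $\kappa=0$, add the particular solution $-\frac12\sigma x$.

 The norm in (a) follows from $x\cdot Qx=0$. For (b), substitute
 \[
  x\cdot W=r\,(x\cdot C),\qquad
  W\cdot W=(Qx+C)\cdot(Qx+C)+\psi(1+r)(x\cdot C)^2
 \]
 into \eqref{metric}.
\end{proof}

%-----------------------------------------------------------------------------

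\section{The classification}\label{class}

\subsection{The main theorem}\label{mainsec}

\begin{theorem}[Bao--Robles--Shen]\label{main}
 A strongly convex Randers metric $F=\sqrt{a_{ij}y^iy^j}+b_iy^i$ on a manifold
 $M$ of dimension $n\geqslant2$ has constant flag curvature $K$ if and only if
 {\rm(1)} and {\rm(2)} hold.

 \medskip\noindent{\bf(1)}
 The tensors $a$ and $b$ are given by \eqref{rep}, for a Riemannian metric $h$
 of constant curvature and an infinitesimal homothety $W$ of $h$, both defined
 on all of $M$.

 \medskip\noindent{\bf(2)}
 Up to local isometry, $(h,W)$ is one of the following, with $Q$ a constant
 skew-symmetric matrix and $C$ a constant vector.
 \begin{itemize}
  \item[$(+)$] $K>0$. The metric $h$ is $1/K$ times that of the unit sphere. In
   projective coordinates $W=Qx+C+(x\cdot C)x$, and
   \[
    \frac{(Qx+C)\cdot(Qx+C)+(x\cdot C)^2}{1+x\cdot x}<K .
   \]
  \item[$(0)$] $K=0$. The metric $h$ is Euclidean, $W=Qx+C$, and
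   \[
    (Qx+C)\cdot(Qx+C)<1 .
   \]
  \item[$(-)_e$] $K<0$. The metric $h$ is Euclidean,
   $W=-\frac12\sigma x+Qx+C$ with $\sigma=\pm4\sqrt{|K|}$, and
   \[
    (Qx+C)\cdot(Qx+C)+\sigma x\cdot(\tfrac14\sigma x-C)<1 .
   \]
  \item[$(-)_k$] $K<0$. The metric $h$ is the Klein metric of curvature $K$ on
   the unit ball, $W=Qx+C-(x\cdot C)x$, and
   \[
    \frac{(Qx+C)\cdot(Qx+C)-(x\cdot C)^2}{1-x\cdot x}<|K| .
   \]
 \end{itemize}
 When $M$ is simply connected and $h$ is complete, the isometry in {\rm(2)} can
 be taken to be global.
\end{theorem}

\begin{proof}\leavevmode
 \begin{itemize}
  \item[$(\Rightarrow)$] Proposition \ref{data} and Theorem \ref{nav} give (1),
   with $\kappa=K+\frac1{16}\sigma^2$ and $\sigma\kappa=0$. If $\sigma=0$, then
   $\kappa=K$, and the sign of $K$ selects $(+)$, $(0)$ or $(-)_k$. If
   $\sigma\neq0$, then $\kappa=0$ and $\sigma^2=-16K$, which is $(-)_e$. Carry
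   $W$ to the model by an isometry from \S\ref{models}; this is global when $M$
   is simply connected and $h$ is complete. Proposition \ref{list} gives the
   form of $W$, and identifies each displayed inequality with $|W|<1$.
  \item[$(\Leftarrow)$] By Proposition \ref{data}, $(h,W)$ is the navigation
   data of $F$. By Proposition \ref{list}, each of the four families satisfies
   both conditions of Theorem \ref{nav}, with $\sigma=0$ except in $(-)_e$. So
   $F$ has flag curvature $K$ near every point. \qedhere
 \end{itemize}
\end{proof}

\subsection{Remark about Einstein metrics}

The same two steps recover the navigation description of Einstein Randers
metrics, due to Bao and Robles \cite{BR04}. The Ricci curvature of $F$ at $u+W$
is the sum of \eqref{K} as $e$ runs over an orthonormal basis of $u^\perp$. For
a bilinear form $B$, the sum of the $B(e,e)$ is $\tr B-B(u,u)$. So $\Phi_2$ and
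$\Phi_3$ sum to polynomials of degree at most $3$ in $u$, while $\Phi_0$ sums to
the quadratic form $\Ric_h(u,u)+S(u,u)\tr S-|Su|^2$. The only quartic term is
$\frac34(n-1)S(u,u)^2$, and \S\ref{turn} and \S\ref{reverse} apply as before.
Thus $F$ has Ricci curvature $(n-1)K(x)$ if and only if $\LW h=-\sigma h$ with
$\sigma$ constant and $\Ric_h=(n-1)\{K(x)+\frac1{16}\sigma^2\}\,h$.

%-----------------------------------------------------------------------------

\end{document}
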